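\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{assumption}{Assumption A}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\Op}[1]{\mathrm{Op}^{#1}}
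\newcommand{\nrm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rank}{rank}

\title{On the Cauchy problem for inviscid capillary fluids\\ with general gradient energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Euler--Korteweg equations are locally well-posed for every smooth energy $F(\rho,\nabla\rho)$ with positive definite Hessian in $\nabla\rho$. The result holds in any space dimension, on the whole space and on the torus, for large rotational data in $H^{s+1}\times H^s$, $s>d/2+2$, away from vacuum. The earlier multidimensional theory requires a capillary energy of the form $\kappa(\rho)|\nabla\rho|^2/2$. Our result also covers thermocapillary fluids and, for $d\ge2$ and $s>d/2+1$, ideal quantum magnetohydrodynamics and multi-velocity mixtures with cross capillarity.\\
All these statements follow from one theorem on quasilinear second-order systems: an $L^2$ estimate for the linearized equations implies local well-posedness if the principal symbol has constant rank and its zero eigenvalue is semisimple. Neither viscosity nor a nontrapping condition is needed. The proof rests on an elliptic operator whose commutator with the linearized evolution loses no derivatives. An example shows that the rank condition cannot be omitted.
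\end{abstract}

\noindent\textbf{Mathematics subject classification.} 35A01, 35Q35, 35S50, 76N10, 76W05.

\section{Introduction}

Let $\Omega$ be $\R^d$ or $\T^d$, $d\ge1$. We study the Euler--Korteweg equations
\begin{equation}\label{EK}
\begin{aligned}
\partial_t\rho+\dv(\rho u)&=0,\\
\partial_tu+u\cdot\nabla u+\nabla\big(F_\rho(\rho,\nabla\rho)-\dv F_p(\rho,\nabla\rho)\big)&=0
\end{aligned}
\qquad\text{in }\Omega\times(0,T),
\end{equation}
with initial data
\begin{equation}\label{EKdata}
(\rho,u)(\cdot,0)=(\rho_0,u_0).
\end{equation}
Here $\rho>0$ is the density, $u\in\R^d$ is the velocity, and $F=F(\rho,p)$ is a given smooth energy density. Smooth solutions conserve
\begin{equation}\label{energy}
E[\rho,u]=\int_\Omega\Big(\frac12\rho|u|^2+F(\rho,\nabla\rho)\Big)\,dx,
\end{equation}
suitably renormalized if $\Omega=\R^d$. The most familiar choice is
\begin{equation}\label{standard}
F(\rho,p)=F_0(\rho)+\frac12\kappa(\rho)|p|^2,\qquad\kappa>0,
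\end{equation}
which includes van der Waals--Korteweg fluids and quantum hydrodynamics. The variational theory of capillarity is, however, formulated for general $F$; see \cite{B13,GG,GLT}. For instance, the shallow water equations with full surface tension correspond to $F=\rho^2/2+\kappa\sqrt{1+|p|^2}$ \cite{Bresch}. Related models include a magnetic field \cite{Haas}, an energy depending on the entropy gradient \cite{Gouin16}, or several interacting fluids \cite{Gouin90,HJT}.

For the energy \eqref{standard}, Benzoni-Gavage, Danchin and Descombes \cite{BDD} proved that \eqref{EK}, \eqref{EKdata} is locally well-posed in $H^{s+1}\times H^s$, $s>d/2+1$, on $\R^d$. They write the system as a degenerate Schr\"odinger equation for $u+i\sqrt{\kappa/\rho}\,\nabla\rho$ and remove a loss of derivatives by scalar weights depending on $\rho$. Berti, Maspero and Murgante \cite{BMM} treated irrotational flows on $\T^d$ by paradifferential calculus. The small data theory \cite{AH} and the recent papers \cite{KTY,LY} also concern \eqref{standard}. For general energies, the equations can be put in a Hermitian symmetric form \cite{GG,Gouin16}, and relative energy identities are available \cite{GLT}. These structures do not by themselves yield solutions, and the existence theory based on them in \cite{GLN} uses viscosity. To the best of our knowledge, local well-posedness of the multidimensional system \eqref{EK} with general $F$ has remained open, even for smooth data.

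There are two difficulties. Capillary waves have the frequency $|\xi|(\rho F_{pp}\xi\cdot\xi)^{1/2}$, which is in general not the product of a function of $x$ and a function of $\xi$. The scalar weights of \cite{BDD} then have no evident counterpart. Moreover, the dispersion vanishes on the vortical modes, and on all modes carried by a magnetic field or an entropy gradient. Hence the results on nondegenerate quasilinear Schr\"odinger equations \cite{FI,KPV} do not apply.

\medskip
In this article we show that $F_{pp}>0$ suffices for local well-posedness of \eqref{EK}, \eqref{EKdata} in $H^{s+1}\times H^s$, $s>d/2+2$, and that the related models above are well-posed too.\\
In Section \ref{sec:model} we introduce a system containing all these models and rewrite it with the density gradient as an additional unknown. We prove that the principal symbol of the augmented system has constant rank and that its linearization satisfies an $L^2$ estimate.\\
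In Section \ref{sec:wp} we show that these two properties imply local well-posedness for any quasilinear second-order system. This is Theorem \ref{main1}, whose main ingredient is the commutator estimate of Lemma \ref{lem:A}. The result for capillary fluids is Theorem \ref{main2}.\\
Section \ref{sec:examples} treats the individual models and gives a counterexample without constant rank. Section \ref{sec:conclusions} lists some remaining questions.

\medskip
Several of our tools have a history. The augmented formulation goes back to \cite{GG,BDD}, and our stability estimate is a variant of the relative energy method \cite{Dafermos,GLT}. Measuring regularity by an operator adapted to the dispersion is well established when the dispersion is elliptic \cite{ABZ,BMM,FI}. In low Mach number limits, powers of a degenerate operator are complemented by a separate vorticity estimate \cite{MS}. Lemma \ref{lem:A} replaces such model-specific estimates by an algebraic construction, which is related to the block decoupling of \cite{Taylor}. We pass from smooth to rough data by the Bona--Smith method \cite{BS} in the form presented in \cite{IT}.

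\subsection*{Notations}
We write $\nrm{\cdot}_\sigma$ for the norm of $H^\sigma=H^\sigma(\Omega)$, and $C^{k+\delta}$, $0<\delta<1$, for the H\"older spaces of bounded functions. Repeated spatial indices $j,k$ are summed from $1$ to $d$. Integrals are over $\Omega$ unless indicated otherwise. The symbol $\Op m$ stands for any linear operator which is bounded from $H^{\sigma+m}$ to $H^\sigma$ for every $\sigma\in\R$.

\section{Capillary fluids as augmented second-order systems}\label{sec:model}

\subsection{A general model}

Consider $n\ge1$ fluids with densities $\rho=(\rho_1,\dots,\rho_n)$ and velocities $u=(u_1,\dots,u_n)$. The first fluid carries a field $a\in\R^\ell$, where $\ell=0$ is allowed. Given an energy density $W(\rho,p,a)$, evaluated at $p_\alpha=\nabla\rho_\alpha$, we set
\[
\mu_\alpha=W_{\rho_\alpha}-\dv W_{p_\alpha},\qquad\theta=W_a .
\]
For $\alpha=1,\dots,n$, the equations are
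\begin{equation}\label{model}
\begin{aligned}
\partial_t\rho_\alpha+\dv(\rho_\alpha u_\alpha)&=0,\\
\rho_\alpha\big(\partial_tu_\alpha+u_\alpha\cdot\nabla u_\alpha+\nabla\mu_\alpha\big)+\delta_{\alpha1}M_j(a)^\top\partial_j\theta&=f_\alpha(\rho,u,a),\\
\partial_ta+u_1\cdot\nabla a+M_j(a)\partial_ju_1&=0.
\end{aligned}
\end{equation}
The $\ell\times d$ matrices $M_j$ and the forces $f_\alpha$ are arbitrary smooth functions. For $n=1$, $\ell=0$ and $f_1=0$ we recover \eqref{EK}.

\begin{assumption}
The function $W$ is smooth on an open set $\cU\subset(0,\infty)^n\times\R^{n\times d}\times\R^\ell$. This set contains a state $(\bar\rho,0,\bar a)$ with $f_\alpha(\bar\rho,0,\bar a)=0$ for all $\alpha$. At each point of $\cU$, the Hessian $W''$ satisfies
\begin{equation}\label{LH}
W''Y\cdot Y>0\qquad\text{for all }Y=(0,r\otimes\xi,b)\ne0,\quad r\in\R^n,\ \xi\in\R^d,\ b\in\R^\ell.
\end{equation}
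\end{assumption}

For \eqref{EK}, condition \eqref{LH} says that $F_{pp}>0$. No convexity in $\rho$ is required, so the pressure may be non-monotone. We will obtain a lower regularity threshold for energies of the form
\begin{equation}\label{quadratic}
W(\rho,p,a)=W_0(\rho,a)+\frac12\kappa(\rho)p\cdot p,
\end{equation}
where $\kappa(\rho)$ is a symmetric linear map of $\R^{n\times d}$.

\subsection{The augmented system}

We now describe a class of systems for an unknown $Z=(\varphi,p,y)\in\R^n\times\R^{n\times d}\times\R^{n'}=\R^N$, subject to the constraint $p=\nabla\varphi$. The phase spaces are
\[
X^\sigma=\{(\varphi,p,y)\in H^\sigma(\Omega;\R^N):\ p=\nabla\varphi\},\qquad X^\infty=\bigcap_\sigma X^\sigma .
\]
Note that $\nrm{\varphi}_{\sigma+1}\le C\nrm Z_\sigma$ for $Z\in X^\sigma$. Let $\cO\subset\R^N$ be an open set containing $0$, and consider
\begin{equation}\label{abstract}
\partial_tZ=\cN(Z):=A_{jk}(Z)\partial_j\partial_kZ+g(Z,\nabla Z).
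\end{equation}
We always assume that $A_{jk}$ and $g$ are smooth on $\cO$ and $\cO\times\R^{N\times d}$, that $g(0,0)=0$, and that $\cN(Z)$ satisfies the constraint whenever $Z$ does. We distinguish two cases, each with a threshold $s_*$.
\begin{description}
\item[Case I.] There is no further restriction, and $s_*=d/2+2$.
\item[Case II.] We have $d\ge2$, $A_{jk}=A_{jk}(\varphi)$ and $g=B_j(Z)\partial_jZ+g_0(Z)$. Here $s_*=d/2+1$.
\end{description}
In both cases, Sobolev embedding and H\"older's inequality give
\begin{equation}\label{product}
\nrm{fh}_0\le C\nrm f_1\nrm h_{s_0-2}\qquad(s_0>s_*).
\end{equation}

System \eqref{model} takes the form \eqref{abstract} with
\begin{equation}\label{Zmodel}
\varphi=\rho-\bar\rho,\qquad p=\nabla\rho,\qquad y=(u,a-\bar a),\qquad\cO=\{Z:(\rho,p,a)\in\cU\}.
\end{equation}
To see this, add the gradients of the continuity equations, expand all derivatives, and replace $\nabla\rho$ by $p$. If $d\ge2$ and $W$ has the form \eqref{quadratic}, the resulting system belongs to Case II.

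\begin{definition}
A controlled set is a set of the form
\[
\cC(s_0,K,R)=\{Z\in X^{s_0}:\ Z(\Omega)\subset K,\ \nrm Z_{s_0}\le R\},
\]
where $s_0>s_*$, $K\subset\cO$ is compact, and $R>0$.
\end{definition}

We write the linearization of $\cN$ as
\[
\cN'(Z)V=A_{jk}\partial_j\partial_kV+B_j\partial_jV+B_0V,
\]
and denote by $r$ the $\varphi$-component of $V$. The operator $\cN'(Z)$ preserves the constraint. Fix $\delta\in(0,1)$ with $\delta<s_0-s_*$. Uniformly for $Z\in\cC(s_0,K,R)$ we have
\begin{equation}\label{coeff}
\begin{gathered}
\nrm{A_{jk}}_{C^{2+\delta}}+\nrm{B_j}_{C^{1+\delta}}+\nrm{\cN(Z)}_{s_0-2}\le C\qquad(1\le j,k\le d),\\
\nrm{B_0V}_0\le C\nrm V_0\qquad(V\in X^0).
\end{gathered}
\end{equation}
Indeed, in Case I the function $Z$ is bounded in $C^{2+\delta}$. In Case II, $Z$ is bounded in $C^{1+\delta}$ and $\varphi$ in $C^{2+\delta}$. The only term of $B_0V$ with a possibly unbounded coefficient is then $(A_{jk}'(\varphi)r)\partial_j\partial_kZ$, and \eqref{product} applies to it.

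For $\xi\ne0$, let $P_0(\xi)$ be the orthogonal projection of $\R^N$ onto $\{(0,r\otimes\xi,y):r\in\R^n,\ y\in\R^{n'}\}$. The principal symbol of the constrained system is
\begin{equation}\label{symbol}
L(Z,\xi)=-P_0(\xi)\,A_{jk}(Z)\xi_j\xi_k\,P_0(\xi).
\end{equation}
Our two structural hypotheses are the following.
\begin{description}
\item[(H1)] We have $\rank L(Z,\xi)=\rank L(Z,\xi)^2$, and this number does not depend on $Z\in\cO$ or $\xi\ne0$.
\item[(H2)] For each controlled set $\cC$ there are a constant $C>0$, a bounded Fourier multiplier $J:L^2(\Omega;\R^N)\to L^2(\Omega;\R^{N'})$ and a smooth map $S$ from $\cO$ to the symmetric $N'\times N'$ matrices, such that the form
\[
\cE_Z(V_1,V_2)=\int S(Z)JV_1\cdot JV_2\,dx
\]
satisfies, for all $Z\in\cC$ and $V\in X^\infty$,
\begin{gather}
\cE_Z(V,V)\ge C^{-1}\nrm V_0^2,\label{H2a}\\
2\cE_Z(\cN'(Z)V,V)+\int\big(S'(Z)\cN(Z)\big)JV\cdot JV\,dx\le C\nrm V_0^2.\label{H2b}
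\end{gather}
\end{description}
The left side of \eqref{H2b} is the time derivative of $\cE_Z(V,V)$ when $Z$ solves \eqref{abstract} and $V$ solves the linearized equation. By \eqref{product}, \eqref{coeff} and density, both inequalities extend to $V\in X^2$.

\subsection{Structural properties of the augmented system}

\subsubsection{The principal symbol}

\begin{lemma}[Constant rank for \eqref{model}]\label{lem:H1}
Under Assumption A, the augmented form of \eqref{model} satisfies \textup{(H1)}, with rank $2n$.
\end{lemma}

\begin{proof}
Second derivatives of $Z$ occur only in the equations for $p_\alpha$ and $u_\alpha$, through the terms $-\rho_\alpha\nabla\dv u_\alpha$ and $\nabla\dv W_{p_\alpha}$. Hence $L$ maps $(0,r\otimes\xi,v,b)$ to $(0,r'\otimes\xi,v',0)$, where
\[
r'_\alpha=\rho_\alpha\,\xi\cdot v_\alpha,\qquad
v'_\alpha=-\big((Hr)_\alpha+\xi\cdot W_{p_\alpha a}b\big)\xi,\qquad
H_{\alpha\beta}=W_{p_\alpha p_\beta}\xi\cdot\xi .
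\]
The range of $L$ lies in the $2n$-dimensional space $\{(0,r\otimes\xi,z\otimes\xi,0):r,z\in\R^n\}$. On this space $L$ acts by $(r,z)\mapsto\big((|\xi|^2\rho_\alpha z_\alpha)_\alpha,-Hr\big)$. This map is invertible, because $H$ is positive definite by \eqref{LH}.
\end{proof}

\subsubsection{The linearized energy}

For a single fluid, the form $\cE_Z$ is essentially the second variation of the energy. For several fluids a nonlocal term is needed, which accounts for their relative motion.

\begin{lemma}[Linearized energy estimate for \eqref{model}]\label{lem:H2}
Under Assumption A, the augmented form of \eqref{model} satisfies \textup{(H2)} in Case I. If $d\ge2$ and \eqref{quadratic} holds, it satisfies \textup{(H2)} in Case II.
\end{lemma}

\begin{proof}
Let $Z$ belong to a controlled set. Write $V=(r,\nabla r,v,b)\in X^\infty$ and $Y=(r,\nabla r,b)$. Put $w_\alpha=u_\alpha-u_1$, and let $\QQ=\nabla\Delta^{-1}\dv$ be the orthogonal projection onto gradient fields. With $JV=(V,(\QQ v_\alpha)_\alpha)$ and a large constant $\lambda$, we define
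\begin{equation}\label{form}
\cE_Z(V,V)=\int\Big(W''Y\cdot Y+\sum_\alpha\big(\rho_\alpha|v_\alpha|^2+2r_\alpha w_\alpha\cdot\QQ v_\alpha\big)+\lambda|r|^2\Big)dx .
\end{equation}
All coefficients in \eqref{form} are bounded in $W^{1,\infty}$.

\emph{Step 1: coercivity.} By compactness there is $c>0$ such that $W''-c\,\mathrm{Id}$ still satisfies \eqref{LH}, uniformly on the range of $Z$. Minimize $(W''-c\,\mathrm{Id})(0,p,b)\cdot(0,p,b)$ over $b$. The result is a quadratic form in $p$ with Lipschitz coefficients which satisfies the Legendre--Hadamard condition uniformly. By G\aa rding's inequality, its integral at $p=\nabla r$ is at least $-C\nrm r_0^2$. Young's inequality for the terms containing $r$ now gives
\[
\int W''Y\cdot Y\,dx\ge\frac c2\big(\nrm{\nabla r}_0^2+\nrm b_0^2\big)-C\nrm r_0^2 .
\]
The nonlocal term in \eqref{form} is bounded by $C\nrm r_0\nrm v_0$. Thus \eqref{H2a} holds for large $\lambda$.

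\emph{Step 2: the linearized equations.} Let $\tilde\mu_\alpha$ and $\tilde\theta$ be the variations of $\mu_\alpha$ and $\theta$ in the direction $V$. They belong to $H^1$, since $W''Y\in H^2$. For $e\in H^1$ and $h\in L^2$ they satisfy
\begin{equation}\label{duality}
\int W''Y\cdot(e,\nabla e,h)\,dx=\int\Big(\sum_\alpha\tilde\mu_\alpha e_\alpha+\tilde\theta\cdot h\Big)dx .
\end{equation}
Write $\cN'(Z)V=(\dot r,\nabla\dot r,\dot v,\dot b)$ and $\dot Y=(\dot r,\nabla\dot r,\dot b)$. Set $e_\alpha=\dv(\rho_\alpha v_\alpha+r_\alpha w_\alpha)$. Linearizing \eqref{model}, we find
\begin{align*}
\dot r_\alpha&=-u_1\cdot\nabla r_\alpha-r_\alpha\dv u_1-e_\alpha,\\
\dot Y&=-u_1\cdot\nabla Y-(e,\nabla e,M_j\partial_jv_1)+\dots,\\
\dot v_\alpha&=-u_\alpha\cdot\nabla v_\alpha-\nabla\tilde\mu_\alpha-\delta_{\alpha1}\rho_1^{-1}M_j^\top\partial_j\tilde\theta+\dots
\end{align*}
The dots stand for terms whose $L^2$ norm is at most $C\nrm V_0$. For the term $r_\alpha\nabla\dv u_1$ this follows from \eqref{product}, and the others are pointwise $O(|V|)$.

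\emph{Step 3: cancellations.} Let $\approx$ denote equality up to $O(\nrm V_0^2)$. We integrate the transport terms by parts and use \eqref{duality} to obtain
\begin{align}
\int W''Y\cdot\dot Y\,dx&\approx-\int\Big(\sum_\alpha\tilde\mu_\alpha e_\alpha+\tilde\theta\cdot M_j\partial_jv_1\Big)dx,\label{c1}\\
\sum_\alpha\int\rho_\alpha v_\alpha\cdot\dot v_\alpha\,dx&\approx\int\Big(\sum_\alpha\tilde\mu_\alpha\dv(\rho_\alpha v_\alpha)+\tilde\theta\cdot M_j\partial_jv_1\Big)dx.\label{c2}
\end{align}
Next, $\nrm{\dot v_\alpha+\nabla\tilde\mu_\alpha}_{-1}+\nrm{r_\alpha w_\alpha}_1\le C\nrm V_0$, and $\QQ$ fixes gradients. Therefore
\begin{equation}\label{c3}
\sum_\alpha\int r_\alpha w_\alpha\cdot\QQ\dot v_\alpha\,dx\approx\sum_\alpha\int\tilde\mu_\alpha\dv(r_\alpha w_\alpha)\,dx .
\end{equation}
The right sides of \eqref{c1}--\eqref{c3} add up to zero. The field $z=\QQ v_\alpha$ is curl-free, so $(\dv z)z=\dv(z\otimes z)-\frac12\nabla|z|^2$. Since $\dv z=\dv v_\alpha$, another integration by parts gives
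\[
\int\dot r_\alpha w_\alpha\cdot\QQ v_\alpha\,dx\approx-\int\rho_\alpha w_\alpha\cdot(\dv z)z\,dx\approx0 .
\]
Finally, $|\int r\cdot\dot r\,dx|\le\nrm r_1\nrm{\dot r}_{-1}\le C\nrm V_0^2$. Altogether, $\cE_Z(\cN'(Z)V,V)\approx0$.

\emph{Step 4: the derivative of the coefficients.} In Case I, $\cN(Z)$ is bounded, so the integral in \eqref{H2b} is $O(\nrm V_0^2)$. In Case II, the terms of \eqref{form} without an undifferentiated factor $r$ have the coefficients $\kappa(\rho)$, $\partial_a^2W_0(\rho,a)$ and $\rho_\alpha$. These depend only on $(\rho,a)$, and the $\rho$- and $a$-components of $\cN(Z)$ are bounded by \eqref{model}. The other terms contribute at most
\[
C\int|\cN(Z)|\,|r|\,|JV|\,dx\le C\nrm V_0^2,
\]
by \eqref{product} and \eqref{coeff}. This proves \eqref{H2b}.
\end{proof}

\section{Higher-order estimates and local well-posedness}\label{sec:wp}

In this section \eqref{abstract} is any system satisfying (H1) and (H2). In Sections \ref{sec:para}--\ref{sec:apriori} we fix a controlled set $\cC=\cC(s_0,K,R)$. All constants, including the norms of the operators $\Op m$, depend only on the system, on $\cC$ and on the indices involved. When we estimate compositions, we extend $A_{jk}$ and $g$ to all states by a cutoff which equals one near $K\cup\{0\}$.

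\subsection{Paralinearization}\label{sec:para}

Let $1=\sum_{\nu\ge0}D_\nu$ be a Littlewood--Paley decomposition with partial sums $D_{\le\nu}$. For $l\in\{0,1\}$, let $\Gamma^m_l$ be the class of matrix symbols $\mathfrak a(x,\xi)$ which are smooth and positively homogeneous of degree $m$ in $\xi\ne0$, and whose $\xi$-derivatives of every order are bounded in $W^{l,\infty}(\Omega)$ for $|\xi|=1$. The associated paradifferential operator is
\[
T_{\mathfrak a}=\sum_{\nu\ge3}(D_{\le\nu-3}\mathfrak a)(x,-i\nabla)\,D_\nu .
\]
We use the following standard facts; see \cite[Chapters 5 and 6]{Metivier} and \cite[Section 2.8]{BCD}. The proofs are the same on $\R^d$ and on $\T^d$.
\begin{description}
\item[(P1)] If $\mathfrak a\in\Gamma^m_0$, then $T_{\mathfrak a}=\Op m$. If $\mathfrak a\in\Gamma^m_1$ and $\mathfrak b\in\Gamma^{m'}_1$, then $T_{\mathfrak a}T_{\mathfrak b}=T_{\mathfrak{ab}}+\Op{m+m'-1}$. The operator norms are controlled by finitely many seminorms of the symbols.
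\item[(P2)] We have $[\partial_j,T_{\mathfrak a}]=T_{\partial_j\mathfrak a}$. In particular, $T_f=\Op1$ if $f=f_0+\partial_kf_k$ with $f_0,\dots,f_d\in L^\infty$.
\item[(P3)] For $l\in\{1,2\}$ and $\sigma>0$,
\[
\nrm{(f-T_f)h}_0\le C\nrm f_{C^{l+\delta}}\nrm h_{-l},\qquad
\nrm{(f-T_f)h}_\sigma\le C\nrm f_\sigma\nrm h_{L^\infty}.
\]
\item[(P4)] If $\Phi$ is smooth, $\Phi(0)=0$ and $\sigma>0$, then
\[
\nrm{\Phi(w)}_\sigma\le C(\nrm w_{L^\infty})\nrm w_\sigma,\qquad
\nrm{\Phi(w)-T_{\Phi'(w)}w}_{\sigma+1}\le C(\nrm w_{C^{1+\delta}})\nrm w_\sigma .
\]
\end{description}

Let $\PP$ be the orthogonal projection of $L^2$ onto $X^0$. It is a Fourier multiplier whose symbol projects onto the vectors $(r,ir\otimes\xi,y)$. This symbol equals $P_0(\xi)+O(|\xi|^{-1})$, so $\PP=T_{P_0}+\Op{-1}$. For $Z\in\cC$ we define
\[
\cT=T_{A_{jk}}\partial_j\partial_k+T_{B_j}\partial_j,\qquad\cL=\PP\cT\PP .
\]
From now on $L$ also denotes the symbol $L(Z(x),\xi)$. By \eqref{coeff}, both $L$ and $\partial_jL$ belong to $\Gamma^2_1$, and (P1), (P2) give
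\begin{equation}\label{Lsymbol}
\cL=T_L+\Op1,\qquad[\partial_j,\cL]=T_{\partial_jL}+\Op1 .
\end{equation}

\begin{lemma}[Paralinearization of \eqref{abstract}]\label{lem:para}
Let $Z\in\cC\cap X^\infty$, $V\in X^\infty$ and $\sigma\ge2$. Then
\[
\nrm{\cN'(Z)V-\cL V}_0\le C\nrm V_0,\qquad\nrm{\cN(Z)-\cL Z}_\sigma\le C\nrm Z_\sigma .
\]
\end{lemma}

\begin{proof}
The functions $Z$, $V$, $\cN(Z)$ and $\cN'(Z)V$ are fixed by $\PP$. It therefore suffices to prove the estimates with $\cT$ in place of $\cL$. The first one follows from \eqref{coeff} and the first inequality in (P3).

For the second, note that $f-T_f$ is a smoothing operator if $f$ is constant. So we may subtract from each coefficient its value at $Z=0$. In Case I, $\nabla^2Z$ is bounded, and (P3), (P4) bound $(A_{jk}-T_{A_{jk}})\partial_j\partial_kZ$ in $H^\sigma$ by $C\nrm Z_\sigma$. The same bound for $g-T_{B_j}\partial_jZ$ follows from (P1) and from (P4) applied to $w=(Z,\nabla Z)\in H^{\sigma-1}\cap C^{1+\delta}$.

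In Case II, $\nabla Z$ is bounded, so (P3) and (P4) control $(B_j-T_{B_j})\partial_jZ$ and $g_0(Z)$. With $f=A_{jk}(\varphi)-A_{jk}(0)$ and $h=\partial_kZ$, we write
\[
(f-T_f)\partial_jh=\partial_j\big((f-T_f)h\big)-(\partial_jf-T_{\partial_jf})h .
\]
By (P3) and (P4), the $H^\sigma$ norm of this function is at most $C\nrm f_{\sigma+1}\le C\nrm\varphi_{\sigma+1}\le C\nrm Z_\sigma$.
\end{proof}

\subsection{An elliptic operator adapted to the evolution}

We will construct solutions through the regularization
\begin{equation}\label{reg}
\partial_tZ=\cN(Z)-\varepsilon\Delta^2Z,\qquad0\le\varepsilon\le1 .
\end{equation}
We call $Z\in C^1([0,T];X^\infty)$ a \emph{controlled solution} if it solves \eqref{reg}, if $Z(t)\in\cC$ for all $t$, and if either $\varepsilon=0$ or $s_0>d/2+4$. The last condition makes $\varepsilon\Delta^2Z$ bounded in $L^\infty$.

The commutator $[\cL,\Delta]$ is in general of order three, so applying $\Delta$ to the equation loses a derivative. The operator $\cL$ commutes with itself, but it is not elliptic. The next lemma completes $\cL$ on the kernel of its symbol without creating such a loss.

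\begin{lemma}[Elliptic completion of $\cL$]\label{lem:A}
Let $Z$ be a controlled solution. Then there are operators $\cA=\cA(t)$ which map $X^\infty$ to itself, such that
\begin{equation}\label{Abounds}
\cA,\quad\partial_t\cA,\quad[\partial_j,\cA],\quad[\cL,\cA]\quad\text{are all }\Op2 .
\end{equation}
Moreover, for $l\in\mathbb N$, $\sigma\ge0$ and $V\in X^\infty$,
\begin{equation}\label{elliptic}
\nrm V_{\sigma+2l}\le C\big(\nrm{\cA^lV}_\sigma+\nrm V_0\big).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: definition.} By (H1), $\R^N$ is the direct sum of the kernel and the range of $L$. Let $\Pi$ be the projection onto the kernel along the range. It is the Riesz projection of an eigenvalue of constant algebraic multiplicity. Hence it is a smooth function of $(Z,\xi)$, and of $(\varphi,\xi)$ in Case II. The matrix $L+|\xi|^2\Pi$ is invertible, and we put $G=(L+|\xi|^2\Pi)^{-1}(1-\Pi)$. Then $\Pi\in\Gamma^0_1$ and $G\in\Gamma^{-2}_1$ are real and even in $\xi$, and
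\begin{equation}\label{algebra}
L\Pi=\Pi L=0,\qquad LG=GL=1-\Pi,\qquad\Pi(\partial_jL)\Pi=0 .
\end{equation}
The last identity is obtained by differentiating $L\Pi=0$ and multiplying by $\Pi$ on the left. From (P1), \eqref{Lsymbol} and \eqref{algebra} we get
\begin{equation}\label{relations}
\begin{gathered}
\cL T_\Pi=\Op1,\qquad T_\Pi\cL=\Op1,\qquad T_\Pi^2=T_\Pi+\Op{-1},\\
1-\cL T_G=T_\Pi+\Op{-1},\qquad1-T_G\cL=T_\Pi+\Op{-1}.
\end{gathered}
\end{equation}
We define
\begin{equation}\label{defA}
\cR_1=(1-T_G\cL)T_\Pi,\quad\cR_2=T_\Pi(1-\cL T_G),\quad\cB=-\cR_1\Delta\cR_2,\quad\cA=\cL+\PP\cB\PP .
\end{equation}
By \eqref{relations}, both $\cR_1$ and $\cR_2$ have the form $T_\Pi+\Op{-1}$.

\emph{Step 2: the commutator with $\cL$.} Let $\cM=T_\Pi\cL T_\Pi$, which is $\Op1$. The relations \eqref{relations} yield
\begin{align*}
\cL\cR_1&=(1-\cL T_G)(\cL T_\Pi)=\cM+\Op0,&\cM T_\Pi&=(T_\Pi\cL)T_\Pi^2=\cM+\Op0,\\
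\cR_2\cL&=(T_\Pi\cL)(1-T_G\cL)=\cM+\Op0,&T_\Pi\cM&=T_\Pi^2(\cL T_\Pi)=\cM+\Op0 .
\end{align*}
Since $[\Delta,T_\Pi]=\Op1$ by (P2), it follows that
\begin{align*}
\cL\cB&=-\cM\Delta T_\Pi+\Op2=-\cM\Delta+\Op2,\\
\cB\cL&=-T_\Pi\Delta\cM+\Op2=-\Delta\cM+\Op2 .
\end{align*}
Thus $[\cL,\cB]=[\Delta,\cM]+\Op2$. Now
\[
[\partial_j,\cM]=T_{\partial_j\Pi}(\cL T_\Pi)+(T_\Pi\cL)T_{\partial_j\Pi}+T_\Pi[\partial_j,\cL]T_\Pi .
\]
The first two terms are $\Op1$. By \eqref{Lsymbol} and (P1), the third equals $T_{\Pi(\partial_jL)\Pi}+\Op1$, which is $\Op1$ by \eqref{algebra}. Hence $[\Delta,\cM]=\Op2$. As $\cL$ commutes with $\PP$, we conclude that $[\cL,\cA]=\PP[\cL,\cB]\PP=\Op2$.

\emph{Step 3: derivatives of $\cA$.} In Case I, $\partial_tZ$ is bounded in $L^\infty$. In Case II, $\partial_t\varphi$ is bounded in $L^\infty$, because the $\varphi$-component of $\cN(Z)\in X^{s_0-2}$ lies in $H^{s_0-1}$. In both cases $\partial_tA_{jk}$ is bounded, $\partial_t\Pi\in\Gamma^0_0$ and $\partial_tG\in\Gamma^{-2}_0$.

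In Case I, $\partial_tB_j$ is a linear combination of $\partial_tZ$ and $\nabla\partial_tZ$ with coefficients in $W^{1,\infty}$. In Case II, $\partial_tB_j=B_j'(Z)\partial_tZ$, and $\partial_tZ$ differs from $\partial_j(A_{jk}\partial_kZ)$ by a bounded function. In both cases, therefore, $\partial_tB_j$ has the form $f_0+\partial_kf_k$ with bounded $f_0,\dots,f_d$. By (P2), $\partial_t\cL=\Op2$.

We see that neither $\partial_t$ nor $[\partial_j,\cdot\,]$ raises the order of $\cL$, $T_\Pi$ or $T_G$. The Leibniz rule in \eqref{defA} gives the remaining assertions in \eqref{Abounds}.

\emph{Step 4: ellipticity.} By \eqref{symbol}, $P_0$ commutes with $L$, and hence with $\Pi$. Consequently
\[
\cA=T_{(L+|\xi|^2\Pi)P_0}+\Op1,\qquad T_{(L+|\xi|^2\Pi)^{-1}}\cA=\PP+\Op{-1}.
\]
For $V\in X^\infty$ this gives $\nrm V_{\sigma+2}\le C(\nrm{\cA V}_\sigma+\nrm V_{\sigma+1})$. By induction,
\[
\nrm V_{\sigma+2l}\le C\big(\nrm{\cA^lV}_\sigma+\nrm V_{\sigma+2l-1}\big),
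\]
and \eqref{elliptic} follows by interpolation.
\end{proof}

\subsection{A priori estimates}\label{sec:apriori}

\begin{proposition}[Higher-order energy estimate]\label{prop:energy}
Let $m\ge2$ be an even integer. There is a constant $C$, independent of $\varepsilon$, such that every controlled solution satisfies
\[
\nrm{Z(t)}_m\le Ce^{Ct}\nrm{Z(0)}_m .
\]
\end{proposition}

\begin{proof}
Let $m=2l$ and $U=\cA^lZ\in X^\infty$. Then
\[
\partial_tU=\cN'(Z)U+\mathcal F-\varepsilon\Delta^2U+\varepsilon[\Delta^2,\cA^l]Z,
\]
where
\[
\mathcal F=(\partial_t\cA^l)Z+[\cA^l,\cL]Z+\cA^l\big(\cN(Z)-\cL Z\big)+\big(\cL-\cN'(Z)\big)U .
\]
Lemmas \ref{lem:para} and \ref{lem:A} give $\nrm{\mathcal F}_0+\nrm U_0\le C\nrm Z_m$. From \eqref{H2b} and the boundedness of $\varepsilon\Delta^2Z$ we obtain
\begin{equation}\label{dE}
\frac d{dt}\cE_Z(U,U)\le C\nrm Z_m^2+2\varepsilon\,\cE_Z\big([\Delta^2,\cA^l]Z-\Delta^2U,\,U\big).
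\end{equation}
Suppose that $\varepsilon>0$. Then $S(Z)$ is bounded in $W^{2,\infty}$. Two integrations by parts and \eqref{H2a} give, for some $c>0$,
\[
\cE_Z(\Delta^2U,U)\ge\cE_Z(\Delta U,\Delta U)-C\nrm U_1\nrm U_2\ge c\nrm U_2^2-C\nrm U_0^2 .
\]
By \eqref{Abounds}, $[\Delta^2,\cA^l]=\Op{m+3}$. Using the duality of $H^{-2}$ and $H^2$, and then \eqref{elliptic}, we find
\[
\big|\cE_Z([\Delta^2,\cA^l]Z,U)\big|\le C\nrm Z_{m+1}\nrm U_2\le C\big(\nrm U_1+\nrm Z_0\big)\nrm U_2\le c\nrm U_2^2+C\nrm Z_m^2 .
\]
So the right side of \eqref{dE} is at most $C\nrm Z_m^2$ for every $\varepsilon\in[0,1]$. In addition, $\frac d{dt}\nrm Z_0^2\le2\nrm Z_0\nrm{\cN(Z)}_0\le C\nrm Z_2^2$. By \eqref{H2a} and \eqref{elliptic}, the quantity $\cE_Z(U,U)+\nrm Z_0^2$ is equivalent to $\nrm Z_m^2$. Gronwall's inequality completes the proof.
\end{proof}

\begin{proposition}[$L^2$ stability]\label{prop:stability}
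Let $Z_1,Z_2\in C([0,T];X^{s_0})$ be solutions of \eqref{abstract} with values in $\cC$. Then
\[
\nrm{Z_2(t)-Z_1(t)}_0\le Ce^{Ct}\nrm{Z_2(0)-Z_1(0)}_0 .
\]
\end{proposition}

\begin{proof}
The difference $V=Z_2-Z_1$ solves $\partial_tV=\cN'(Z_1)V+\mathcal F$. Taylor's formula gives
\[
|\mathcal F|\le C\big(|V|+|\nabla V|^2\big)\ \text{ in Case I},\qquad
|\mathcal F|\le C|V|+C|r|\big(|\nabla^2Z_1|+|\nabla^2Z_2|\big)\ \text{ in Case II}.
\]
In Case I we use the inequality $\nrm{\nabla V}_{L^4}^2\le C\nrm V_0\nrm{\nabla^2V}_{L^\infty}$, which follows by one integration by parts. In Case II we use \eqref{product}. Either way, $\nrm{\mathcal F}_0\le C\nrm V_0$.

Since $s_0>2$, the functions $Z_1$ and $JV$ belong to $C^1([0,T];L^2)\cap C([0,T];H^2\cap L^\infty)$. Hence $\cE_{Z_1}(V,V)$ is differentiable in time, and by \eqref{H2b} its derivative is at most $C\nrm V_0^2$. The claim follows from \eqref{H2a} and Gronwall's inequality.
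\end{proof}

\subsection{Existence, uniqueness and continuous dependence}

\begin{lemma}[Smooth solutions of \eqref{abstract}]\label{lem:smooth}
Let $m>d/2+8$ be even, and let $Z_0\in X^\infty$ take values in a compact set $K_0\subset\cO$. There are $T,C>0$, depending only on $m$, $K_0$ and an upper bound for $\nrm{Z_0}_m$, and a solution $Z\in C^1([0,T];X^\infty)$ of \eqref{abstract} with $\nrm{Z(t)-Z_0}_{m-4}\le Ct$. It can be continued as a smooth solution as long as it stays in a fixed controlled set.
\end{lemma}

\begin{proof}
Take $s_0=m-4$. Choose $\omega\in(0,1]$, depending on $K_0$ and $m$, such that the closed ball of radius $\omega$ about $Z_0$ in $X^{s_0}$ lies in a controlled set.

Let $\varepsilon>0$ and $\sigma\ge s_0$. The map $\cN$ is locally Lipschitz from $X^\sigma$ to $X^{\sigma-2}$ on functions whose range is relatively compact in $\cO$. The semigroup $e^{-\varepsilon t\Delta^2}$ maps $X^{\sigma-2}$ to $X^\sigma$ with norm at most $C(1+(\varepsilon t)^{-1/2})$. The contraction principle and parabolic smoothing give a smooth local solution $Z^\varepsilon$ of \eqref{reg} with datum $Z_0$. It persists as long as it stays in the ball.

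During that time, and for $t\le1$, Proposition \ref{prop:energy} bounds all Sobolev norms of $Z^\varepsilon$ uniformly in $\varepsilon$. In particular $\nrm{\partial_tZ^\varepsilon}_{s_0}\le C$, with $C$ as in the statement. So $Z^\varepsilon$ stays in the ball up to $T=\min\{1,\omega/(2C)\}$. By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly, with all spatial derivatives, as $\varepsilon\to0$. The limit $Z$ solves \eqref{abstract}, and $Z$ and $\partial_tZ$ are bounded in every $X^\sigma$. The equation then shows that $Z\in C^1([0,T];X^\infty)$.

If a smooth solution stays in any controlled set on a bounded time interval, then $\nrm{Z(t)}_m$ is bounded there by Proposition \ref{prop:energy} with $\varepsilon=0$. The construction can thus be restarted with a uniform time step, and the pieces agree by Proposition \ref{prop:stability}.
\end{proof}

\begin{theorem}[Main result I]\label{main1}
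Let the system \eqref{abstract} satisfy \textup{(H1)} and \textup{(H2)}. Let $s>s_*$, let $K_0\subset\cO$ be compact, and let $R_0>0$. Then there is $T>0$ with the following properties.
\begin{enumerate}
\item For every $Z_0\in\cC(s,K_0,R_0)$, system \eqref{abstract} has a unique solution
\[
Z\in C([0,T];X^s)\cap C^1([0,T];X^{s-2})
\]
which satisfies $Z(0)=Z_0$ and takes its values in a compact subset of $\cO$.
\item The map $Z_0\mapsto Z$ is continuous from $\cC(s,K_0,R_0)\subset X^s$ to $C([0,T];X^s)$.
\item If in addition $Z_0\in X^\sigma$ with $\sigma\ge s$, then $Z\in C([0,T];X^\sigma)$ and $\nrm{Z(t)}_\sigma\le C\nrm{Z_0}_\sigma$, where $C=C(\sigma,s,K_0,R_0)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Uniqueness follows from Proposition \ref{prop:stability}. Fix $s_0\in(s_*,s)$. There are $\omega>0$ and a controlled set $\cC(s_0,K,R)$ which contains the closed $X^{s_0}$-ball of radius $\omega$ about every $Z_0\in\cC(s,K_0,R_0)$. For large $\nu$, let $Z^\nu$ be the smooth solution with datum $Z_0^\nu=D_{\le\nu}Z_0\in X^\infty$.

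\emph{Step 1: consecutive differences.} Suppose that $Z_0\in X^\sigma$ with $\sigma\ge s$, and fix an even $m>\sigma$. The seminorms
\[
c_\nu(Z_0)=2^{\nu(\sigma-m)}\big(\nrm{Z_0^\nu}_m+\nrm{Z_0^{\nu+1}}_m\big)+2^{\nu\sigma}\nrm{Z_0^{\nu+1}-Z_0^\nu}_0
\]
satisfy $\sum_\nu c_\nu(Z_0)^2\le C\nrm{Z_0}_\sigma^2$ by Plancherel's theorem. As long as $t\le1$ and both $Z^\nu$ and $Z^{\nu+1}$ stay in the ball about $Z_0$, we have
\begin{equation}\label{diff}
\nrm{Z^{\nu+1}(t)-Z^\nu(t)}_\tau\le C2^{\nu(\tau-\sigma)}c_\nu(Z_0),\qquad0\le\tau\le m .
\end{equation}
This is Proposition \ref{prop:stability} for $\tau=0$ and Proposition \ref{prop:energy} for $\tau=m$. The other values follow by interpolation.

\emph{Step 2: a common time of existence.} For $\sigma=s$ and $\tau=s_0$, the right side of \eqref{diff} is at most $CR_02^{-\nu(s-s_0)}$. Choose $\nu_0$ so that these numbers sum to at most $\omega/4$ over $\nu\ge\nu_0$, and so that $\nrm{Z_0^\nu-Z_0}_{s_0}\le\omega/4$ for $\nu\ge\nu_0$. By Lemma \ref{lem:smooth} there is $T\in(0,1]$ such that $Z^{\nu_0}$ exists on $[0,T]$ and $\nrm{Z^{\nu_0}(t)-Z_0}_{s_0}\le\omega/2$. Both $\nu_0$ and $T$ depend only on $s$, $K_0$ and $R_0$.

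Assume that $Z^{\nu_0},\dots,Z^\nu$ exist on $[0,T]$ and stay in the ball. As long as $Z^{\nu+1}$ stays in the ball, summing \eqref{diff} gives $\nrm{Z^{\nu+1}(t)-Z_0}_{s_0}\le3\omega/4$. By continuity and Lemma \ref{lem:smooth}, it therefore exists and stays in the ball on all of $[0,T]$. By induction, \eqref{diff} holds on $[0,T]$ for all $\nu\ge\nu_0$.

\emph{Step 3: convergence.} Let $\gamma=\min\{\sigma,m-\sigma\}>0$. The cases $\tau=0$ and $\tau=m$ of \eqref{diff} give
\[
2^{\nu'\sigma}\nrm{D_{\nu'}(Z^{\nu+1}-Z^\nu)}_0\le C2^{-\gamma|\nu-\nu'|}c_\nu(Z_0).
\]
By Young's inequality for sequences, $(Z^\nu)$ is a Cauchy sequence in $C([0,T];X^\sigma)$, and its limit $Z$ satisfies
\begin{equation}\label{tail}
\sup_{t\in[0,T]}\nrm{Z(t)-Z^\nu(t)}_\sigma^2\le C\sum_{\nu'\ge\nu}c_{\nu'}(Z_0)^2 .
\end{equation}
Since $\cN$ is continuous from $X^s$ to $X^{s-2}$, the limit solves \eqref{abstract}. This proves the first assertion. The third follows from \eqref{tail} with $\nu=\nu_0$ and from Proposition \ref{prop:energy} for $Z^{\nu_0}$.

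\emph{Step 4: continuity.} Take $\sigma=s$ and a sequence of data converging in $X^s$. The corresponding sequences $(c_\nu)$ converge in $\ell^2$. So the right side of \eqref{tail} tends to zero as $\nu\to\infty$, uniformly along the sequence of data. For fixed $\nu$, the solutions $Z^\nu$ converge in $C([0,T];X^0)$ by Proposition \ref{prop:stability}, and they are bounded in $C([0,T];X^m)$. Hence they converge in $C([0,T];X^s)$. The second assertion follows.
\end{proof}

\begin{theorem}[Main result II]\label{main2}
Let Assumption A hold. Let $s>d/2+2$, or let $d\ge2$, $s>d/2+1$ and $W$ be of the form \eqref{quadratic}. Consider initial data with
\[
(\rho_0-\bar\rho,\ u_0,\ a_0-\bar a)\in H^{s+1}\times H^s\times H^s,
\]
such that $(\rho_0,\nabla\rho_0,a_0)$ takes its values in a compact subset of $\cU$.\\
Then there is $T>0$, depending only on $s$, on this compact set and on an upper bound for the norm of the data, such that \eqref{model} has a unique solution with these data for which
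\[
(\rho-\bar\rho,\ u,\ a-\bar a)\in C\big([0,T];H^{s+1}\times H^s\times H^s\big)
\]
and $(\rho,\nabla\rho,a)$ stays in a compact subset of $\cU$. The solution depends continuously on the data in these norms, and higher Sobolev regularity persists on $[0,T]$.
\end{theorem}

\begin{proof}
Under \eqref{Zmodel}, such solutions correspond exactly to solutions of the augmented system in $C([0,T];X^s)$. Lemmas \ref{lem:H1} and \ref{lem:H2} show that Theorem \ref{main1} applies.
\end{proof}

\begin{remark}
For the energy \eqref{standard}, $d\ge2$ and perturbations of a constant state, Theorem \ref{main2} recovers the threshold $s>d/2+1$ of \cite{BDD}. That paper also reaches this threshold for $d=1$ and allows nonconstant reference solutions. We do not cover these two extensions.
\end{remark}

\section{Examples}\label{sec:examples}

\subsection{General gradient energies (Euler--Korteweg equations)}

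Take $n=1$, $\ell=0$, $f_1=0$ and $W=F$. By Theorem \ref{main2}, the problem \eqref{EK}, \eqref{EKdata} is locally well-posed in $H^{s+1}\times H^s$, $s>d/2+2$, whenever $F_{pp}>0$. Positivity is needed only at the reference state and on the closure of the range of the data, and it need not be uniform as $|p|\to\infty$. In particular, the shallow water equations with the full surface tension energy $\kappa\sqrt{1+|\nabla\rho|^2}$, $\kappa>0$, are well-posed for arbitrarily steep initial surfaces.

The sign condition is natural. The linearization at $(\bar\rho,0)$ has the squared frequencies $\bar\rho|\xi|^2(F_{\rho\rho}+F_{pp}\xi\cdot\xi)$. It is thus ill-posed if $F_{pp}(\bar\rho,0)$ has a negative eigenvalue.

\subsection{Magnetized flows (ideal quantum magnetohydrodynamics)}

Take $n=1$, $f_1=0$, $a=\mathbf B\in\R^d$, $M_j(\mathbf B)v=v_j\mathbf B-\mathbf B_jv$ and
\[
W=F_0(\rho)+\frac{\hbar^2|p|^2}{8\rho}+\frac12|\mathbf B|^2,\qquad\hbar>0 .
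\]
With the pressure $P=\rho F_0'-F_0$, system \eqref{model} consists of the continuity equation and
\begin{align*}
\rho(\partial_tu+u\cdot\nabla u)+\nabla\Big(P+\frac12|\mathbf B|^2\Big)&=\mathbf B\cdot\nabla\mathbf B+\frac{\hbar^2}2\rho\nabla\frac{\Delta\sqrt\rho}{\sqrt\rho},\\
\partial_t\mathbf B+u\cdot\nabla\mathbf B+\mathbf B\dv u&=\mathbf B\cdot\nabla u .
\end{align*}
The function $\dv\mathbf B$ solves the continuity equation, so it vanishes if it does initially. We then obtain the model of \cite{Haas}. The energy has the form \eqref{quadratic}, and Theorem \ref{main2} gives well-posedness for $d\ge2$ and $s>d/2+1$. The magnetic field is allowed to vanish.

\subsection{Entropy gradients (thermocapillary fluids)}

Let $\eta$ be the specific entropy, and let $F(\rho,p,\eta,q)$ be smooth with positive definite Hessian in $(p,q)$. With $p=\nabla\rho$ and $q=\nabla\eta$, a thermocapillary fluid \cite{Gouin16} obeys the continuity equation and
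\begin{equation}\label{thermo}
\begin{aligned}
\rho(\partial_tu+u\cdot\nabla u)+\rho\nabla(F_\rho-\dv F_p)&=(F_\eta-\dv F_q)\nabla\eta,\\
\partial_t\eta+u\cdot\nabla\eta&=0 .
\end{aligned}
\end{equation}
To bring this into the form \eqref{model}, set $a=(\zeta,q)$ with $\zeta=\rho\eta$, and
\[
M_j(a)v=\big(\zeta v_j,\ (q\cdot v)\mathbf e_j\big),\qquad W=F(\rho,p,\zeta/\rho,q)+\Lambda\zeta^2/\rho,
\]
where $\mathbf e_j$ is the $j$-th unit vector. Then $M_j^\top\partial_j\theta=\zeta\nabla W_\zeta+q\dv W_q$, and
\[
\rho\nabla\mu+M_j^\top\partial_j\theta=\rho\nabla(F_\rho-\dv F_p)-F_\eta\nabla\eta+q\dv F_q .
\]
The equations thus do not depend on the constant $\Lambda$. For large $\Lambda$, condition \eqref{LH} holds on any prescribed relatively compact set of states.

For a solution of \eqref{model}, the function $\eta=\zeta/\rho$ is transported by $u$. So $q$ and $\nabla\eta$ solve the same linear transport system, and they coincide if they do initially. Conversely, every solution of \eqref{thermo} yields a solution of \eqref{model}. It follows that \eqref{thermo} is locally well-posed for $(\rho-\bar\rho,u,\eta-\bar\eta)\in H^{s+1}\times H^s\times H^{s+1}$, $s>d/2+2$, where $\bar\eta$ is a constant.

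\subsection{Cross capillarity (multi-velocity mixtures)}

Take $n\ge2$, $\ell=0$ and
\[
W=W_0(\rho)+\frac12\sum_{\alpha,\beta}\kappa_{\alpha\beta}(\rho)\,p_\alpha\cdot p_\beta,\qquad
f_\alpha=-\sum_\beta b_{\alpha\beta}\rho_\alpha\rho_\beta(u_\alpha-u_\beta),
\]
with a symmetric positive definite matrix $(\kappa_{\alpha\beta})$ and friction coefficients $b_{\alpha\beta}$. Mixtures of this type are studied in \cite{Gouin90,HJT}. Theorem \ref{main2} gives well-posedness for $d\ge2$ and $s>d/2+1$, with no restriction on the relative velocities. The frequencies of the $n$ capillary waves may cross, since (H1) concerns only the eigenvalue zero.

\subsection{Nonconstant rank (a counterexample)}

Degenerate dispersion is a known source of ill-posedness \cite{ASWY,JO}. The following elementary example shows that it can occur under (H2). On $\T=\R/2\pi\mathbb Z$, consider
\begin{equation}\label{counter}
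\partial_t\varphi=0,\qquad\partial_tp=0,\qquad\partial_ty=i(\varphi\,y_{xx}+p\,y_x),\qquad y\in\mathbb C\simeq\R^2 .
\end{equation}
Under the constraint, the linearized equation for $y$ is $\partial_tv=i(\varphi v_x)_x+i(ry_{xx}+r_xy_x)$. Hence (H2) holds in Case I with $S=J=\mathrm{Id}$. The rank of $L$ is two where $\varphi\ne0$ and zero where $\varphi=0$.

\begin{proposition}[Failure of Theorem \ref{main1} without (H1)]
Let $\varphi_0=\sin x$ and $p_0=\cos x$. For all $T>0$ and $s\ge2$ there is $y_0\in C^\infty(\T)$ with $\nrm{y_0}_s\le1$ such that \eqref{counter} has no solution in $C([0,T];X^2)$ with these data.
\end{proposition}

\begin{proof}
Consider the equation $(\sin x\;w')'=iw$ on $(0,\pi)\cup(\pi,2\pi)$. Its solution space has complex dimension four. Each endpoint is a regular singular point with the double exponent zero. So every solution grows at most logarithmically, and the flux $\sin x\;w'$ has finite one-sided limits. Continuity of the flux at $0$ and $\pi$ imposes two linear conditions. Thus there is a nonzero $w\in L^2(\T)$ which solves the equation on $\T$ in the sense of distributions.

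If $y\in C([0,T];H^2)$ solves $\partial_ty=i(\sin x\;y_x)_x$, then $\nrm y_0$ is constant and $\frac d{dt}\int y\bar w\,dx=\int y\bar w\,dx$. Hence
\[
e^T\Big|\int y_0\bar w\,dx\Big|\le\nrm{y_0}_0\nrm w_0 .
\]
This inequality fails for smooth $y_0$ close to $w$ in $L^2$, and for all nonzero multiples of such a function.
\end{proof}

\section{Conclusions and outlook}\label{sec:conclusions}

We have shown that positive definiteness of $F_{pp}$ makes the Cauchy problem for an inviscid capillary fluid locally well-posed away from vacuum. The same holds in the presence of magnetic fields, entropy gradients and several velocities under condition \eqref{LH}. For a given model, Theorem \ref{main1} reduces the proof to a rank computation and one $L^2$ estimate. In particular, it supplies the strong solutions that relative energy arguments such as those of \cite{GLT} take as a hypothesis.

We do not know whether the threshold $d/2+2$ is optimal for non-quadratic energies. The borderline case of a semidefinite $F_{pp}$ is not covered, since the rank of the symbol may then change. It would also be interesting to find a version of Lemma \ref{lem:A} which is uniform in a singular parameter, as in the limit of vanishing capillarity.

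\end{document}
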